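\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\M{\mathfrak{M}}
\def\sm{\setminus}
\def\wti{\widetilde}
\def\ol{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}
\title[Covering links, tilings and concordance]{Covering links, tilings and concordance of knots in 3--manifolds}
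\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a closed, oriented $3$--manifold $Y$ with an aspherical prime summand. We prove that no algorithm decides whether a null-homotopic knot in $Y$ lifts to a slice link in some finite cover. This holds smoothly, topologically, and modulo local knotting. The reason is that covering links simulate tilings: every subshift of finite type on $\pi_1(Y)$ gives rise to a knot whose preimage in a cover is slice exactly when the corresponding subgroup fixes a point of the subshift. It follows too that every closed hyperbolic $3$--manifold contains a knot that becomes slice in the universal cover and in no other cover. The slice discs come from a satellite construction, and the obstruction is an alternating sum of $L^2$--signatures.
\end{abstract}
\maketitle

\section{Introduction}

A concordance between knots in a $3$--manifold lifts to every covering space, and this makes covering links a basic tool for telling concordance classes apart. This paper concerns the following problem: given a knot, in which covers does it become slice? We show that the answer can encode an arbitrary computation.

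All $3$--manifolds are connected and oriented. Let $L$ be a link in a $3$--manifold $N$, possibly with infinitely many components. We call $L$ \emph{slice} if the components of $L\times\{0\}$ bound disjoint, locally flat, properly embedded discs in $N\times[0,1]$, and \emph{smoothly slice} if the discs can be chosen smooth. We call $L$ \emph{almost-slice} if it becomes slice once a suitable local knot is tied into each component. For finite links this says that $L$ is topologically almost-concordant to a trivial link, in the terminology of \cite{Cel18,FNOP19}.

Let $Y$ be a $3$--manifold with fundamental group $\pi$ and universal cover $\wti Y$. A subgroup $H\leq\pi$ determines a cover $Y_H=H\backslash\wti Y$. For a null-homotopic knot $K\subset Y$, we write $K_H\subset Y_H$ for the \emph{covering link}, which is the preimage of $K$.

\subsection{Virtually slice knots}

We say that $K$ is \emph{virtually slice} if $K_H$ is slice for some subgroup $H$ of finite index. The word `virtually' refers to finite covers, and not to virtual knot theory.

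The corresponding notion for isotopy gives nothing new. If $K_H$ is a trivial link, then a longitude of $K$ is null-homotopic in $Y\sm K$, so $K$ is unknotted by Dehn's lemma. This can be recognised by normal surface theory. Our first main theorem shows that concordance behaves in the opposite way. As input to an algorithm, a knot is an edge path in a subdivision of a fixed triangulation of $Y$.

\begin{theorem}\label{thm:undecidable}
Let $Y$ be a closed $3$--manifold with an aspherical prime summand. There is an algorithm that turns a two-counter machine $\M$ into a null-homotopic knot $K\subset Y$ with the following properties.
\begin{enumerate}[font=\normalfont]
\item If $\M$ halts, then $K_H$ is smoothly slice for some $H$ of finite index.
\item If $\M$ does not halt, then $K_H$ is not almost-slice for any $H$ of finite index.
\end{enumerate}
Consequently, no algorithm decides whether a knot in $Y$ is virtually slice, in either category, with or without local knotting. Nor does any computable function of a virtually slice knot bound the least degree of a cover in which it becomes slice.
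\end{theorem}

The only closed $3$--manifolds left out are the connected sums of spherical space forms and copies of $S^1\times S^2$.

\subsection{Covering links and subshifts}

Let $A$ be a finite set. A \emph{pattern} on $\pi$ is a function $p\colon S\to A$, where $S\subset\pi$ is finite and non-empty. It \emph{occurs} in a configuration $x\colon\pi\to A$ if there is a $g\in\pi$ with $x(gs)=p(s)$ for all $s\in S$. A \emph{subshift of finite type} is the set of configurations in which none of a given finite list of patterns occurs. For $\pi=\Z^2$, the standard example is the set of tilings of the plane by a collection of Wang tiles. A configuration is \emph{$H$--invariant} if $x(hg)=x(g)$ for all $h\in H$ and $g\in\pi$. It is \emph{periodic} if it is invariant under a subgroup of finite index.

Our second main theorem realises every subshift of finite type by a knot.

\begin{theorem}\label{thm:realisation}
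Let $Y$ be a closed $3$--manifold whose fundamental group $\pi$ has at least three elements. From a subshift of finite type $\X$ on $\pi$, one can algorithmically construct a null-homotopic knot $K\subset Y$ such that, for every subgroup $H\leq\pi$, the following are equivalent.
\begin{enumerate}[font=\normalfont]
\item\label{it:config} The subshift $\X$ contains an $H$--invariant configuration.
\item\label{it:smooth} The link $K_H$ is smoothly slice.
\item\label{it:top} The link $K_H$ is slice.
\item\label{it:almost} The link $K_H$ is almost-slice.
\end{enumerate}
\end{theorem}

When $H$ has infinite index, the discs we construct form a locally finite family. Theorem~\ref{thm:realisation} turns phenomena from the theory of tilings into phenomena in concordance.

\begin{corollary}\label{cor:examples}
Let $Y$ be as in Theorem~\ref{thm:realisation}.
\begin{enumerate}[font=\normalfont]
\item Given finite covers $Y_1,\dots,Y_n$ of $Y$, there is a knot that becomes slice in precisely those covers that factor through one of the $Y_i$.
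\item If $Y$ has an aspherical prime summand, then there is a knot that becomes smoothly slice in $\wti Y$, but is not almost-slice in any finite cover. Moreover, no algorithm decides whether a knot becomes slice in $\wti Y$.
\item If $Y$ is hyperbolic, then there is a knot that becomes smoothly slice in $\wti Y$, but is not almost-slice in any other cover, finite or infinite.
\end{enumerate}
\end{corollary}

The method also applies to classical links. The $(\Z/m\Z)^2$--cover of $S^3$ branched along the Hopf link is again $S^3$. So a null-homotopic knot $K$ in the complement of the Hopf link has covering links $K_m\subset S^3$, for $m\geq1$.

\begin{theorem}\label{thm:classical}
No algorithm decides, given such a knot $K$, whether $K_m\subset S^3$ is slice for infinitely many $m$. This holds in both categories.
\end{theorem}

Here is the idea of the proof of Theorem~\ref{thm:realisation}. The knot $9_{46}$ has two ribbon discs, obtained by cutting one or the other band of its Seifert surface. A slice disc for a connected sum of copies of $9_{46}$ therefore stores a string of bits. In a cover, different lifts of the knot are free to store different strings. We impose a logical clause on these bits by running three bands through a ball and tying seven trefoils into them. If one of the three bands is cut, then the trefoils cancel up to concordance.

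The difficulty is to show that \emph{arbitrary} slice discs obey \emph{every} clause. The usual strategy of making a satellite signature exceed a Cheeger--Gromov bound does not apply to the whole covering link, since the degree of the cover and the local knots are not known in advance. Instead we isolate three components in the universal cover, and take an alternating sum of eight $L^2$--signatures. All contributions that involve at most two components cancel, and what remains is a non-zero multiple of the number of violated clauses on those three components.

\subsection{Earlier work}

Friedl, Nagel, Orson and Powell \cite{FNOP19} used linking numbers in finite covers to find infinitely many almost-concordance classes of null-homotopic knots in every closed $Y\neq S^3$; see also Yildiz \cite{Yil18}. Nagel, Orson, Park and Powell \cite{NOPP19} used covering links to separate smooth from topological almost-concordance. Like them, we move slice discs from a universal cover into the $4$--ball, following Boden and Nagel \cite{BN17}. These papers use a well-chosen cover as an obstruction. We are not aware of earlier work on which sets of covers can occur, or of an undecidability theorem for covering links. The behaviour of isotopy under finite covers is studied in \cite{KMMY25}.

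The use of $9_{46}$, its satellites and their metabelian $L^2$--signatures comes from Cochran, Orr and Teichner \cite{COT03,COT04} and from Cochran, Harvey and Leidy \cite{CHL08}. De Mesmay, Rieck, Sedgwick and Tancer \cite{dMRST21} encoded finite Boolean formulas in links by a different construction, and proved that the $4$--ball Euler characteristic is NP--hard. Freedman \cite{Fre98} considered satisfiability of formulas that are invariant under a group.

Berger \cite{Ber66} proved that the existence of tilings of the plane is undecidable, and Gurevich and Koryakov \cite{GK72} proved the same for periodic tilings. We need the periodic statement for $3$--manifold groups, and we include a proof, which adapts Kari's arithmetic tile sets \cite{Kar96,Kar07}.

\subsection{Further questions}

The freedom to choose the cover is essential to our argument. We do not settle the following question, for $S^3$ or for any other closed $3$--manifold.

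\begin{question}
Is there an algorithm that decides whether a knot in $Y$ is slice in $Y\times[0,1]$ itself?
\end{question}

\begin{question}
Is virtual sliceness undecidable in $S^1\times S^2$, or in a connected sum of copies of $S^1\times S^2$? Is there a version of Theorem~\ref{thm:realisation} for homotopically essential knots?
\end{question}

\section{Subshifts and clauses}

Let $\pi$ be a group and let $k\geq1$. A \emph{literal} is a triple
\[\ell=(s,v,\eps)\in\pi\times\{1,\dots,k\}\times\{0,1\}.\]
We call $s$ its \emph{site}. For a function $x\colon\pi\to\{0,1\}^k$, the literal \emph{holds at} $g\in\pi$ if $x(gs)_v=\eps$. A \emph{clause} is a finite disjunction of literals, and a \emph{system} $\Phi$ is a finite set of clauses. A \emph{solution} of $\Phi$ is a function $x$ for which every clause holds at every $g\in\pi$. We call $\Phi$ \emph{standard} if each clause consists of three literals with three distinct sites.

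\begin{lemma}\label{lem:standard}
Suppose that $\pi$ has at least three elements. For every subshift of finite type $\X$ on $\pi$ there is a standard system $\Phi$ such that, for each $H\leq\pi$, the system $\Phi$ has an $H$--invariant solution if and only if $\X$ has an $H$--invariant configuration. If $\pi$ is finitely generated with solvable word problem, then $\Phi$ can be computed from the forbidden patterns of $\X$.
\end{lemma}

\begin{proof}
Identify the alphabet with a subset of $\{0,1\}^k$. Forbidding an unused string, or forbidding a pattern, is a clause. So $\X$ is the solution set of a system. We modify this system in three steps, each of which introduces new bits. For a new bit $y$, we write $y[s]$ and $\neg y[s]$ for the literals $(s,y,1)$ and $(s,y,0)$.

First, replace a clause $\ell_1\vee\dots\vee\ell_m$ with $m>3$ by the two clauses
\[\ell_1\vee\ell_2\vee y[1]\qquad\text{and}\qquad\neg y[1]\vee\ell_3\vee\dots\vee\ell_m.\]
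A solution extends by setting $y(g)=1$ exactly when neither $\ell_1$ nor $\ell_2$ holds at $g$. Iterating, and repeating literals in short clauses, we arrange that every clause has the form $\ell_1\vee\ell_2\vee\ell_3$.

Next, fix distinct elements $r_1,r_2,r_3\in\pi$. Whenever the site of $\ell_i$ is not $r_i$, replace $\ell_i$ by $y[r_i]$ for a new bit $y$, and add the clause $\neg y[r_i]\vee\ell_i$. A solution extends by setting $y(gr_i)=1$ exactly when $\ell_i$ holds at $g$.

Finally, each added clause $c$ has two literals with distinct sites. Choose a third site $r$ and a new bit $z$, and replace $c$ by $c\vee z[r]$ and $c\vee\neg z[r]$. A solution extends by $z=0$.

In each step, forgetting the new bit takes solutions to solutions. Both forgetting and extending preserve $H$--invariance.
\end{proof}

\section{A satellite construction}\label{sec:construction}

In this section $Y$ is any $3$--manifold, not necessarily closed, and $\pi=\pi_1(Y)$.

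Let $\Sigma$ be the usual genus one Seifert surface for $9_{46}$. It is a disc with two bands, and removing either band leaves an unknotted, untwisted annulus. In the basis given by the bands, its Seifert matrix is
\[\begin{pmatrix}0&2\\1&0\end{pmatrix}.\]
Let $F$ be the boundary connected sum of $k$ copies of $\Sigma$, contained in a $3$--ball $B_0$. Denote the two bands of the $v$th copy by $b(v,0)$ and $b(v,1)$. We enclose each band in a thin solid cylinder, which we call its \emph{tube}, and we write $\alpha(v,\eps)$ for the boundary of a cross-section of the tube around $b(v,\eps)$. If one band is removed from each copy of $\Sigma$, then the boundary of the remaining surface is a trivial link in $B_0$ with $k+1$ components.

Let $\gamma$ be a curve bounding an embedded disc, and let $J\subset S^3$ be a knot. \emph{Infection} by $J$ along $\gamma$ ties everything that passes through the disc into the knot $J$, with zero framing. Equivalently, it replaces a tubular neighbourhood of $\gamma$ by the exterior of $J$, so that the meridian of $J$ is glued to the longitude of $\gamma$, and the longitude of $J$ to the meridian of $\gamma$; see \cite[Section~1]{CHL08}. The operation is supported in a ball and does not change the ambient manifold. Any curve or surface disjoint from $\gamma$ has a counterpart after the infection, and in $S^3$ the linking numbers of such curves are preserved.

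\subsection{Clause balls}

Let $E$ be a disc containing three disjoint discs $\Delta_1,\Delta_2,\Delta_3$ in its interior, and let $B=E\times[0,1]$. For each of the seven non-empty subsets $S\subset\{1,2,3\}$, choose a disc $E_S$ in the interior of $E$ whose interior contains $\Delta_i$ for $i\in S$, and which is disjoint from $\Delta_i$ for $i\notin S$. Choose seven distinct heights $h_S\in(0,1)$, and set
\[\gamma_S:=\partial E_S\times\{h_S\}\subset B.\]
These curves bound the disjoint discs $E_S\times\{h_S\}$. Let $T$ be the right-handed trefoil and let $-T$ be its reversed mirror image.

\begin{definition}
Suppose that $B$ is embedded in an oriented $3$--manifold. To \emph{infect in $B$} is to infect by $T$ along $\gamma_S$ for each $S$ with $|S|$ odd, and by $-T$ along $\gamma_S$ for each $S$ with $|S|$ even.
\end{definition}

Since $T$ is invertible, there is no need to orient the curves $\gamma_S$.

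\begin{lemma}\label{lem:cancel}
Let $\tau\subset B$ be a tangle of vertical strands contained in two of the three cylinders $\Delta_i\times[0,1]$. Then the result of infecting $\tau$ in $B$ is smoothly concordant to $\tau$, relative to the boundary of $B$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ misses $\Delta_1\times[0,1]$; the other cases are the same. The complement $P$ of the interiors of $\Delta_2$ and $\Delta_3$ in $E$ is a pair of pants. The isotopy class of a simple closed curve in $P$ is determined by which of $\Delta_2$ and $\Delta_3$ it encloses. Thus $\partial E_{\{1\}}$ is inessential in $P$, and the other six curves form three pairs
\[\big(\partial E_{\{2\}},\partial E_{\{1,2\}}\big),\qquad
\big(\partial E_{\{3\}},\partial E_{\{1,3\}}\big),\qquad
\big(\partial E_{\{2,3\}},\partial E_{\{1,2,3\}}\big),\]
parallel to $\partial\Delta_2$, $\partial\Delta_3$ and $\partial E$ respectively.

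The infection along $\gamma_{\{1\}}$ has no effect. Isotope each of the other curves within its own level, in the complement of $\tau$, so that the two curves of each pair project to the same curve in $P$ and different pairs have disjoint projections. Then move the curves vertically, so that the three pairs lie in three disjoint horizontal slabs. In each pair one subset has odd cardinality and the other has even cardinality. So in each slab the infection ties a bundle of strands into $T\#-T$.

This knot is smoothly slice, so the corresponding knotted arc is smoothly concordant to a straight arc. A tubular neighbourhood of that concordance carries a concordance of the zero-framed bundle of strands. Apply this in the three slabs.
\end{proof}

Suppose that a $3$--manifold contains disjoint copies of $(B_0,F)$. An embedded copy of $B$ is a \emph{clause ball} if each cylinder $\Delta_i\times[0,1]$ either is a segment of the tube around a band or is disjoint from the surfaces and tubes, and if the rest of $B$ is disjoint from the surfaces and tubes. We say that a clause ball is \emph{separated} if the bands that pass through it belong to distinct copies of $F$, each band passing through once. The curves $\gamma_S$ miss the surfaces and the tubes, so these persist after infection.

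\subsection{The knot associated with a system}

Let $\Phi$ be a standard system on $\pi$ with $k$ bits. Embed $B_0$ in $Y$, choose a lift $\wti F\subset\wti Y$ of $F$, and write $F_g:=g\wti F$.

Consider a clause with literals $(s_i,v_i,\eps_i)$, for $i=1,2,3$. Choose a short segment of the tube around each band $b(v_i,\eps_i)$. Join the three segments by an embedded tripod in the complement of $F$ and the tubes. Since $F$ lies in a ball, we can choose the homotopy classes of the legs so that some lift of the tripod has its $i$th endpoint on a tube of $F_{s_i}$. Thickening the tripod and the three segments gives a clause ball in $Y$. We do this for every clause of $\Phi$, making the segments and the clause balls pairwise disjoint.

\begin{definition}
The knot $K(\Phi)\subset Y$ is obtained from $\partial F$ by infecting in each of these clause balls.
\end{definition}

The knot is null-homotopic, because the infections can be undone by a homotopy inside the clause balls. For a fixed triangulated $Y$, every step can be carried out algorithmically in the piecewise linear category, starting from words that represent the sites.

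The lifts to $\wti Y$ of the ball associated with a clause are indexed by $g\in\pi$. The three bands through the lift with index $g$ are
\begin{equation}\label{eq:bands}
\text{the band $b(v_i,\eps_i)$ of $F_{gs_i}$, for $i=1,2,3$.}
\end{equation}
Since $\Phi$ is standard, all of these lifts are separated.

\begin{proposition}\label{prop:slice}
If $\Phi$ has an $H$--invariant solution, then $K(\Phi)_H$ bounds a locally finite family of disjoint smooth discs in $Y_H\times[0,1]$.
\end{proposition}

\begin{proof}
Let $x$ be such a solution. From each surface $F_g$, remove the $k$ bands $b(v,x(g)_v)$. This choice is $H$--invariant, so it defines a subsurface $F'$ of the preimage of $F$ in $Y_H$. Let $L'$ be the result of infecting $\partial F'$ in all the lifted clause balls. The removed bands give a cobordism from $K(\Phi)_H$ to $L'$, with $k$ saddles on each component.

By \eqref{eq:bands}, a literal holds at $g$ exactly when the corresponding band has been removed. Since $x$ is a solution, $\partial F'$ misses at least one of the three cylinders in every clause ball. By Lemma~\ref{lem:cancel}, the link $L'$ is smoothly concordant to $\partial F'$. The latter consists of a trivial link of $k+1$ components in each lift of $B_0$, and we cap these off with discs.

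Each component of $K(\Phi)_H$ now bounds a connected surface of Euler characteristic $(k+1)-k=1$, that is, a disc. The discs are disjoint. They form a locally finite family, since every move took place near a lift of one of finitely many compact sets.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}--signatures and satellites}\label{sec:signatures}

In this section we work in $S^3$. For a link $L$, let $M_L$ denote the result of zero-framed surgery on $L$.

A closed $3$--manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to G$ determine the von Neumann invariant $\rho(M,\phi)\in\R$. It vanishes when $\phi$ is trivial, it is unchanged when $G$ is replaced by a larger group, and it is additive under connected sum. For a knot $J$, write $\rho_0(J)$ for the integral of the Levine--Tristram signature over the circle of length one. Then $\rho_0(T)=-4/3$. A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. We need two facts.

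\begin{theorem}[{\cite[Theorem~2.2 and Lemma~2.4]{CHL08}}]\label{thm:rho}
Let $L\subset S^3$ be a link, and let $\phi\colon\pi_1(M_L)\to G$ be a homomorphism to a PTFA group.
\begin{enumerate}[font=\normalfont]
\item\label{it:vanish} If $L$ bounds disjoint locally flat discs in $B^4$, and $\phi$ extends over their exterior, then $\rho(M_L,\phi)=0$.
\item\label{it:additive} Suppose that $L$ is obtained from a link $L_0$ by infection by knots $J_\eta$ along the components $\eta$ of a trivial link, and that $\phi$ has abelian image on the exterior of each $J_\eta$. Then $\phi$ determines a homomorphism $\phi^0\colon\pi_1(M_{L_0})\to G$, which agrees with $\phi$ away from the curves $\eta$, and
\[\rho(M_L,\phi)=\rho(M_{L_0},\phi^0)+\sum_{\phi^0(\eta)\neq1}\rho_0(J_\eta).\]
\end{enumerate}
\end{theorem}

\subsection{The bits stored by a slice disc}

Let $K\subset S^3$ be obtained from $\partial F$ by infecting in finitely many disjoint clause balls and tying in a local knot. We always tie local knots away from the tubes and the clause balls. Suppose that $K$ bounds a locally flat disc $D\subset B^4$, and let $\Gamma=\pi_1(B^4\sm D)$. Define
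\[A(D):=(\Gamma'/\Gamma'')/\text{torsion},\qquad G(D):=\Gamma/\ker\big(\Gamma'\to A(D)\big).\]
Then $G(D)$ is an extension of $\Z$ by the torsion-free abelian group $A(D)$, and $A(D)$ embeds in $H_1(B^4\sm D;\Q[t^{\pm1}])$. A loop that is disjoint from a Seifert surface for $K$ maps into $A(D)$.

\begin{definition}
The disc $D$ \emph{kills} the band $b(v,\eps)$ if the loop $\alpha(v,\eps)$ is trivial in $G(D)$.
\end{definition}

\begin{lemma}\label{lem:bit}
For each $v$, the disc $D$ kills at most one of $b(v,0)$ and $b(v,1)$.
\end{lemma}

\begin{proof}
Infection does not change the Seifert matrix of $F$, and the local knot adds a diagonal block. So the rational Blanchfield form of $K$ has an orthogonal summand for each copy of $\Sigma$. The $v$th summand is non-singular, its module has order $(2t-1)(t-2)$, and this module is generated by $\alpha(v,0)$ and $\alpha(v,1)$. On the other hand, the Blanchfield form vanishes identically on the kernel of
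\[H_1(M_K;\Q[t^{\pm1}])\to H_1(B^4\sm D;\Q[t^{\pm1}]);\]
see for example \cite[Theorem~4.4]{COT03}. The kernel is a submodule, so it cannot contain both generators.
\end{proof}

\subsection{Slice discs obey the clauses}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:clause}
Let $F_1,F_2,F_3\subset S^3$ be copies of $F$ in disjoint balls. Let $L=K_1\cup K_2\cup K_3$ be obtained from their boundary by infecting in finitely many disjoint, separated clause balls and tying a local knot into each component. Suppose that the $K_i$ bound disjoint locally flat discs $D_i\subset B^4$. If a clause ball meets all three surfaces, then for some $i$ the disc $D_i$ kills the band of $F_i$ that passes through this ball.
\end{proposition}

\begin{proof}
Let $W$ be the exterior of $D_1\cup D_2\cup D_3$, so that $\partial W=M_L$. Define
\[\phi_i\colon\pi_1(M_L)\to\pi_1(W)\to\pi_1(B^4\sm D_i)\to G(D_i).\]
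For each of the eight subsets $I\subset\{1,2,3\}$, let
\[\phi_I:=(\phi_i)_{i\in I}\colon\pi_1(M_L)\to\prod_{i\in I}G(D_i).\]
The target is PTFA and $\phi_I$ extends over $W$. By Theorem~\ref{thm:rho}\,(\ref{it:vanish}) we have $\rho(M_L,\phi_I)=0$ for every $I$.

Let $\eta$ be one of the infection curves, and let $\eta^+\subset M_L$ be its longitude. Define the \emph{support} of $\eta$ to be
\[\sigma(\eta):=\{i\mid\phi_i(\eta^+)\neq1\}\subset\{1,2,3\}.\]
Call a clause ball \emph{violated} if it meets all three surfaces and none of the three bands through it is killed by the corresponding disc. Let $n$ be the number of violated balls. We have to show that $n=0$.

\begin{claim}
We have $\sigma(\eta)=\{1,2,3\}$ if and only if $\eta$ is the curve $\gamma_{\{1,2,3\}}$ of a violated ball.
\end{claim}

Suppose that $\eta=\gamma_S$ in some clause ball. Then $\eta^+$ bounds a slightly shrunken copy of the disc $E_S\times\{h_S\}$. This disc misses the neighbourhoods of all the infection curves, so it persists after infection. The ball is separated, so at most one of the discs $\Delta_j\times\{h_S\}$ with $j\in S$ meets $K_i$. If none does, then $\eta^+$ is null-homotopic in $S^3\sm K_i$. Otherwise $\eta^+$ is freely homotopic in $S^3\sm K_i$ to the loop $\alpha$ around the band of $F_i$ through that disc. Now $\phi_i(\eta^+)$ only depends on the class of $\eta^+$ in $\pi_1(S^3\sm K_i)$. Therefore $i\in\sigma(\eta)$ exactly when $\gamma_S$ encircles a band of $F_i$ that $D_i$ does not kill. The claim follows.

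We now compute the eight invariants. The element $\phi_I(\eta^+)$ lies in the abelian normal subgroup $\prod_{i\in I}A(D_i)$. The group of $J_\eta$ is normally generated by its meridian, which is $\eta^+$. So its image under $\phi_I$ is abelian, and Theorem~\ref{thm:rho}\,(\ref{it:additive}) applies.

Here $L_0$ is the boundary of $F_1\cup F_2\cup F_3$ with the local knots tied in. It is a split link, so $M_{L_0}=M_1\#M_2\#M_3$, where $M_i$ is the zero surgery on the $i$th component. The group $\pi_1(M_i)$ is normally generated by a meridian of that component, and $\phi^0_j$ sends this meridian to the identity for $j\neq i$. Thus the restriction of $\phi_I^0$ to $\pi_1(M_i)$ is trivial if $i\notin I$, and is $\phi_i^0$ followed by the inclusion of a factor if $i\in I$. Writing $\rho_i:=\rho(M_i,\phi_i^0)$, we obtain
\begin{equation}\label{eq:eight}
0=\sum_{i\in I}\rho_i+\sum_{\sigma(\eta)\cap I\neq\emptyset}\rho_0(J_\eta).
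\end{equation}

Multiply \eqref{eq:eight} by $(-1)^{|I|}$ and sum over $I$. The coefficient of $\rho_i$ is $\sum_{I\ni i}(-1)^{|I|}=0$. The coefficient of $\rho_0(J_\eta)$ is
\[\sum_{I\cap\sigma(\eta)\neq\emptyset}(-1)^{|I|}=-\sum_{I\cap\sigma(\eta)=\emptyset}(-1)^{|I|}
=\begin{cases}-1&\text{if }\sigma(\eta)=\{1,2,3\},\\0&\text{otherwise.}\end{cases}\]
By the claim there are exactly $n$ curves of full support, and each of them is infected by $T$. Hence $n\cdot\rho_0(T)=0$, and so $n=0$.
\end{proof}

\begin{remark}
The numbers $\rho_i$ depend on the local knots and on the discs, and we have no control over them. Their cancellation is the reason that the argument obstructs almost-concordance, and that a single trefoil suffices for each infection.
\end{remark}

\section{Slice discs in covering spaces}

Let $Y$ be closed. By the Prime Decomposition Theorem and the Geometrisation Theorem \cite{AFW15}, the universal cover $\wti Y$ is a connected sum, along a tree, of copies of $S^3$, $S^2\times\R$ and $\R^3$. Hence every compact subset of $\wti Y$ lies in the interior of a compact submanifold $Z$ that is diffeomorphic to $S^3$ with finitely many open balls removed; compare \cite{BN17}.

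Filling in these balls, and capping off $S^3\times\{1\}$, we regard $Z\times[0,1]$ as a subset of $B^4$. Each component of the closure of $\wti Y\sm Z$ is simply connected and is bounded by one sphere. So for a properly embedded disc $D\subset\operatorname{int}(Z)\times[0,1]$ with boundary in $Z\times\{0\}$, the Seifert--van Kampen theorem gives isomorphisms
\begin{equation}\label{eq:groups}
\pi_1\big((\wti Y\times[0,1])\sm D\big)\xleftarrow{\ \cong\ }\pi_1\big((Z\times[0,1])\sm D\big)\xrightarrow{\ \cong\ }\pi_1(B^4\sm D).
\end{equation}
In particular the group $G(D)$, and the question of whether $D$ kills a given band, do not depend on $Z$. They are preserved by deck transformations.

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
The group $\pi$ has solvable word problem \cite{AFW15}. Let $\Phi$ be the standard system given by Lemma~\ref{lem:standard}, and let $K=K(\Phi)$. Proposition~\ref{prop:slice} shows that (\ref{it:config}) implies (\ref{it:smooth}). It is immediate that (\ref{it:smooth}) implies (\ref{it:top}), and that (\ref{it:top}) implies (\ref{it:almost}).

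Assume (\ref{it:almost}). Tie local knots into $K_H$ so that the result is slice, and lift the slice discs to $\wti Y\times[0,1]$. We obtain disjoint discs $D_g$, for $g\in\pi$, such that $hD_g=D_{hg}$ for $h\in H$. The boundary of $D_g$ arises from $\partial F_g$ by infection in finitely many clause balls, together with a local knot. Define $x\colon\pi\to\{0,1\}^k$ by
\[x(g)_v:=\begin{cases}1&\text{if $D_g$ kills the band $b(v,1)$ of $F_g$},\\0&\text{otherwise.}\end{cases}\]
This function is $H$--invariant by \eqref{eq:groups}. By Lemma~\ref{lem:bit}, if $D_g$ kills $b(v,\eps)$ then $x(g)_v=\eps$, for either value of $\eps$.

Consider a clause with literals $(s_i,v_i,\eps_i)$, and an element $g\in\pi$. Choose $Z$ so large that its interior contains the projections of the three discs $D_{gs_i}$, the lifts of $B_0$ containing the surfaces $F_{gs_i}$, and all the clause balls that meet these surfaces. Discard the other surfaces, discs and clause balls. In $S^3\supset Z$ we are then in the situation of Proposition~\ref{prop:clause}. Applied to the ball described in \eqref{eq:bands}, it shows that some $D_{gs_i}$ kills $b(v_i,\eps_i)$. Therefore $x(gs_i)_{v_i}=\eps_i$, and the clause holds at $g$.

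So $x$ is an $H$--invariant solution of $\Phi$, and (\ref{it:config}) follows from Lemma~\ref{lem:standard}.
\end{proof}

\section{Periodic configurations on 3--manifold groups}

A \emph{two-counter machine} has two counters with values in the non-negative integers, and a finite set of states, including a start state $q_0$ and a halting state $q_h$. Each state other than $q_h$ carries one instruction, of one of two kinds. The first kind increments a specified counter and moves to a specified state. The second kind inspects a specified counter: if it is zero the machine moves to one specified state, and otherwise it decrements the counter and moves to another. No algorithm decides whether such a machine, started with both counters zero, reaches $q_h$ \cite{Min67}.

We call a group $\Lambda$ \emph{suitable} if there is an epimorphism $(\phi,\psi)\colon\Lambda\to\Z^2$ such that $\ker\phi$ is finitely generated. Following Kari \cite{Kar96,Kar07}, we store numbers as densities of bits, and we use multiplication by $2$ and $3$ to rule out unwanted periods.

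\begin{proposition}\label{prop:machine}
Let $\Lambda$ be a suitable group.
\begin{enumerate}[font=\normalfont]
\item From a two-counter machine $\M$ one can compute a subshift of finite type on $\Lambda$ that has a periodic configuration if and only if $\M$ halts.
\item There is a non-empty subshift of finite type on $\Lambda$ with no periodic configuration.
\end{enumerate}
\end{proposition}

\begin{proof}
We first replace the machine by linear equations. Form a finite directed graph whose vertices are the states of $\M$ and one further vertex $*$. Each edge carries linear equations relating a vector
\[w=(z,u,r,c_1,c_2)\in[0,1]^5\]
to a successor $w'\in[0,1]^5$. The \emph{ordinary} edges are the following.
\begin{itemize}
\item There is a loop at $*$ with $r'=r-u$, and an edge from $*$ to $q_0$ with $r=0$.
\item An instruction that increments counter $i$ gives an edge with $c_i'=c_i+u$.
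\item An instruction that inspects counter $i$ gives an edge with $c_i=0$ and an edge with $c_i'=c_i-u$, leading to the two respective states.
\end{itemize}
Along an ordinary edge, those of $u,r,c_1,c_2$ whose new value has not been specified are required to stay the same. We take two copies of each ordinary edge. One carries the further equation $2(1+z')=3(1+z)$, and the other carries $4(1+z')=3(1+z)$. Lastly, there is a \emph{reset} edge from $q_h$ to $*$, whose only equations are $r'=1$ and $c_1'=c_2'=0$.

A \emph{run} is a bi-infinite directed edge path $(e_j)_{j\in\Z}$, together with rational vectors $w_j\in[0,1]^5$, such that $(w_j,w_{j+1})$ satisfies the equations of $e_j$ for all $j$.

\begin{claim}
There is a run that is periodic in $j$ if and only if $\M$ halts.
\end{claim}

An ordinary edge multiplies $1+z$ by $3/2$ or by $3/4$. No non-empty product of these numbers equals one, so a periodic run uses the reset edge. Just after a reset, $r=1$ and $c_1=c_2=0$, and $u$ is constant until the next reset. The run must leave $*$, which forces $u=1/p$ for some positive integer $p$. From then on, $c_1/u$ and $c_2/u$ are non-negative integers. An edge with $c_i=0$ can only be used when $c_i/u$ is zero, and an edge with $c_i'=c_i-u$ only when it is positive. So the run follows the computation of $\M$. It reaches $q_h$ before the next reset, and thus $\M$ halts.

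Conversely, suppose that $\M$ halts. Let $u=1/p$, where $p$ exceeds all the counter values in the computation. Start at $*$ with $r=1$ and $z=c_1=c_2=0$. Go around the loop $p$ times, follow the computation, reset, and repeat. On ordinary edges, multiply $1+z$ by $3/2$ if $1+z<4/3$, and by $3/4$ otherwise. This rule is a bijection of $[1,2)\cap\Q$, so $z$ stays in $[0,1]$. This proves the claim.

Next we encode runs in a subshift. Write the equations of an edge $e$ as
\[P_ew+Q_ew'=b_e,\]
where $P_e$, $Q_e$ and $b_e$ are integral. After adding zero rows we may assume that they all have $d$ rows. Let $C$ be an integer that bounds the sum of the absolute values of the entries in each row of each matrix $(P_e\ Q_e)$. Choose $t,a\in\Lambda$ with $(\phi,\psi)(t)=(1,0)$ and $(\phi,\psi)(a)=(0,1)$. Our alphabet consists of the triples $(e,\xi,\kappa)$, where $e$ is an edge, $\xi\in\{0,1\}^5$ and $\kappa\in\{-C,\dots,C\}^d$. A configuration is allowed if it satisfies the following rules for all $g\in\Lambda$.
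\begin{enumerate}[label=(\alph*)]
\item $e(gs)=e(g)$ for each $s$ in a fixed finite generating set of $\ker\phi$.
\item The edge $e(gt)$ starts where $e(g)$ ends.
\item $P_{e(g)}\xi(g)+Q_{e(g)}\xi(gt)-b_{e(g)}=\kappa(ga)-\kappa(g)$.
\end{enumerate}
These rules define a subshift of finite type.

\begin{claim}
Every run gives an allowed configuration. There is a periodic allowed configuration if and only if there is a periodic run.
\end{claim}

Given a run, and $g\in\Lambda$ with $(\phi,\psi)(g)=(j,m)$, define
\begin{align*}
e(g)&:=e_j,\\
\xi(g)&:=\lfloor(m+1)w_j\rfloor-\lfloor mw_j\rfloor,\\
\kappa(g)&:=P_{e_j}\lfloor mw_j\rfloor+Q_{e_j}\lfloor mw_{j+1}\rfloor-mb_{e_j},
\end{align*}
with integer parts taken in each coordinate. In terms of fractional parts we have $\kappa(g)=-P_{e_j}\{mw_j\}-Q_{e_j}\{mw_{j+1}\}$, so the entries of $\kappa(g)$ are at most $C$ in absolute value. The three rules hold by substitution. If the run is periodic, then the configuration is periodic in $j$. It is also periodic in $m$, with period a common denominator of the $w_j$. So it is invariant under a subgroup of finite index.

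Conversely, a periodic allowed configuration factors through a finite quotient $\ol\Lambda$ of $\Lambda$. Let $N\subset\ol\Lambda$ be the image of $\ker\phi$, which is a normal subgroup. By rule (a), the function $e$ takes a constant value $e_j$ on the coset $t^jN$. By rule (b), these edges form a path. Let $w_j$ be the average of $\xi$ over $t^jN$. Right multiplication by $a$ permutes $t^jN$, and right multiplication by $t$ maps it bijectively to $t^{j+1}N$. Averaging rule (c) over $t^jN$ therefore gives
\[P_{e_j}w_j+Q_{e_j}w_{j+1}-b_{e_j}=0.\]
This is a run, and it is periodic because $\ol\Lambda$ is finite. The second claim is proved, and (1) follows.

For (2), apply the same encoding to the graph with one vertex and two loops, carrying only the two equations for $z$. As above, there is no periodic run. Any orbit of the bijection of $[1,2)\cap\Q$ described above gives a run, so the subshift is non-empty.
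\end{proof}

If $\Lambda\leq\pi$, then the forbidden patterns of a subshift of finite type $\X_\Lambda$ on $\Lambda$ also define a subshift of finite type $\X_\pi$ on $\pi$. A configuration $x$ lies in $\X_\pi$ exactly when $\lambda\mapsto x(g\lambda)$ lies in $\X_\Lambda$ for every $g\in\pi$. By choosing coset representatives, we see that $\X_\pi$ is non-empty if and only if $\X_\Lambda$ is.

\begin{lemma}\label{lem:subgroup}
Let $Y$ be a closed $3$--manifold with an aspherical prime summand. Then $\pi=\pi_1(Y)$ has a suitable subgroup $\Lambda$ such that, for every subshift of finite type $\X_\Lambda$ on $\Lambda$, the subshift $\X_\pi$ has a periodic configuration if and only if $\X_\Lambda$ does.
\end{lemma}

\begin{proof}
Let $Y'$ be an aspherical summand. We first find a suitable subgroup $\Lambda\leq\pi_1(Y')$ with the following property: every finite index subgroup $\Lambda_0\leq\Lambda$ contains $\Lambda\cap H$, for some normal subgroup $H\leq\pi_1(Y')$ of finite index.

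By the Geometrisation Theorem, either $Y'$ is hyperbolic, or else it is Haken or Seifert fibred and its fundamental group contains $\Z^2$. In the hyperbolic case, Agol \cite{Ago13} proved that $Y'$ has a finite cover that fibres over the circle and has first Betti number at least two. Let $\Lambda$ be the group of this cover, let $\phi$ be a primitive fibred class, and choose $\psi$ so that $\phi$ and $\psi$ are part of a basis of $H^1(\Lambda;\Z)$. The required property holds because $\Lambda$ has finite index.

In the other case take $\Lambda=\Z^2$. Abelian subgroups of $\pi_1(Y')$ are separable, by Hamilton \cite{Ham01} for Haken manifolds and by Scott \cite{Sco78} for Seifert fibred manifolds. Choose a finite quotient of $\pi_1(Y')$ that separates $\Lambda_0$ from representatives of its other cosets in $\Lambda$. Its kernel $H$ satisfies $\Lambda\cap H\subset\Lambda_0$.

Since $\pi$ retracts onto $\pi_1(Y')$, the same property holds with $H$ a finite index normal subgroup of $\pi$.

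A periodic configuration of $\X_\pi$ restricts to one of $\X_\Lambda$. Conversely, let $y\in\X_\Lambda$ be periodic, and choose $H$ as above so that $y$ is invariant under $\Lambda\cap H$. Then $y$ is a function on the image $\ol\Lambda$ of $\Lambda$ in $\pi/H$. Choose representatives $g_i$ for the left cosets of $\ol\Lambda$ in $\pi/H$, and set $x(g_i\lambda):=y(\lambda)$ for $\lambda\in\ol\Lambda$. This defines an $H$--invariant configuration on $\pi$. For each $g$, the function $\lambda\mapsto x(g\lambda)$ is a translate of $y$, so $x\in\X_\pi$.
\end{proof}

\section{Undecidability and aperiodic knots}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Fix $\Lambda\leq\pi$ as in Lemma~\ref{lem:subgroup}, together with words for $t$, $a$ and the generators of $\ker\phi$. Given $\M$, Proposition~\ref{prop:machine} and Lemma~\ref{lem:subgroup} produce a subshift of finite type on $\pi$ that has a periodic configuration exactly when $\M$ halts. The knot associated with it by Theorem~\ref{thm:realisation} has properties (1) and (2). An algorithm for any of the versions of virtual sliceness would therefore decide whether $\M$ halts.

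Suppose that a computable function bounded the degree of the required cover. We could then list the finitely many subgroups $H$ of index at most this bound, and test the finitely many $H$--invariant configurations for each of them. Again this would decide whether $\M$ halts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case we apply Theorem~\ref{thm:realisation} to an appropriate subshift.

For (1), write $Y_i=Y_{H_i}$, and let the alphabet be the finite right $\pi$--set $A=\bigsqcup_iH_i\backslash\pi$. Require that $x(gs)=x(g)\cdot s$ for each $s$ in a finite generating set of $\pi$. The allowed configurations are the maps $g\mapsto c\cdot g$, for $c\in A$. Such a map is $H$--invariant exactly when $H$ fixes $c$. So an $H$--invariant configuration exists if and only if $H$ is conjugate into one of the $H_i$.

The first assertion of (2) follows from Proposition~\ref{prop:machine}\,(2) and Lemma~\ref{lem:subgroup}. For the second, the proof of Lemma~\ref{lem:subgroup} shows that $\pi$ contains either $\Z^2$ or the group of a closed orientable surface of genus at least two. On each of these groups it is undecidable whether a subshift of finite type is non-empty, by \cite{Ber66} and \cite{ABM19} respectively. The same is then true on $\pi$, and we take $H$ to be trivial.

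For (3), the group $\pi$ is one-ended and word hyperbolic. By Cohen, Goodman-Strauss and Rieck \cite{CGR22}, every such group carries a non-empty subshift of finite type in which every configuration has trivial stabiliser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The complement of the Hopf link has fundamental group $\Z^2$, which is suitable. Given $\M$, Proposition~\ref{prop:machine} and Lemma~\ref{lem:standard} produce a standard system $\Phi$ on $\Z^2$ that has a periodic solution exactly when $\M$ halts. Let $K=K(\Phi)$.

If $\M$ halts, then $\Phi$ has an $m\Z^2$--invariant solution for infinitely many $m$. For these $m$, the link $K_m$ is smoothly slice by Proposition~\ref{prop:slice}.

Conversely, suppose that $K_m\subset S^3$ is slice for some $m$ so large that the three sites of each clause are distinct modulo $m$. The lifts of $F$ to the branched cover $S^3$ are indexed by $(\Z/m\Z)^2$, they lie in disjoint balls, and every lifted clause ball is separated. Choose disjoint slice discs in $B^4$, and use them to define $x\colon(\Z/m\Z)^2\to\{0,1\}^k$ as in the proof of Theorem~\ref{thm:realisation}. By Lemma~\ref{lem:bit} and Proposition~\ref{prop:clause}, every clause holds at every point. So $x$ pulls back to a periodic solution of $\Phi$, and $\M$ halts.
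\end{proof}

\end{document}
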